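# Conditional independence in max-stable and symmetric stable laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize conditional independence in every max-stable law and in every symmetric α-stable law, 0<α<2, with no assumption on the spectral measure. As consequences we classify all symmetric stable Markov processes, a problem going back to Adler, Cambanis and Samorodnitsky (1990), and prove a Hammersley–Clifford theorem for symmetric stable laws on arbitrary graphs. We also obtain the sharp form of the Papastathopoulos–Strokorb theorem. In both classes, classical conditional independence forces a degenerate case of the conditional independence for infinite measures of Engelke, Ivanovs and Strokorb.

## 1. Introduction and results

Conditional independence in a Gaussian vector can be read from the inverse covariance matrix. We solve the corresponding problem for max-stable laws and for symmetric α-stable (SαS) laws. To our knowledge, the best previous results are the following.

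* For max-stable laws with a positive continuous density, conditional independence implies independence (Papastathopoulos and Strokorb [PS]).
* Dombry and Eyi-Minko [DE2] treated conditioning on one coordinate and classified stationary max-stable Markov processes. Améndola, Klüppelberg, Lauritzen and Tran [AKLT] described conditional independence in max-linear Bayesian networks.
* Adler, Cambanis and Samorodnitsky [ACS] gave necessary conditions for an SαS process, 1<α<2, to be Markov. They treated several special classes and found two stationary families, the right and left Ornstein–Uhlenbeck processes. A characterization remained unknown; see the introduction of [DE2].
* Engelke and Hitz [EH] and Engelke, Ivanovs and Strokorb [EIS] introduced a different relation, $A\perp B\mid C\,[\Lambda]$, for the exponent or Lévy measure Λ. It describes conditional independence of Lévy paths [EIT] and of Poisson processes [BR]. Of the classical relation for the random vector itself, [EIT] say that "it is unclear how it can be easily characterized".

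Throughout, $A,B,C$ are disjoint nonempty finite sets with union $V$. This loses nothing, since both classes are closed under taking marginals. Inequalities between vectors, strict or not, hold in every coordinate. We write ⫫ for classical independence.

### The two main theorems

Let $X$ be max-stable, without loss of generality with unit Fréchet margins. Then $X=\max_{y\in\Pi}y$ coordinatewise, where Π is a Poisson process on $[0,\infty)^V\setminus\{0\}$ whose intensity satisfies $\Lambda(t\,\cdot)=t^{-1}\Lambda$. A point $y\in\Pi$ *attains* $v$ if $y_v=X_v$.

**Theorem 1.** For any max-stable $X$, the following are equivalent.

1. $X_A ⫫ X_B\mid X_C$.
2. $X_i ⫫ X_j\mid X_C$ for all $i\in A$ and $j\in B$.
3. There are $f\in[0,\infty)^A$, $g\in[0,\infty)^B$ and $D\subset C$, all Borel functions of $X_C$, such that almost surely $f\le X_A$, $g\le X_B$, and every $y\in\Pi$ has at least one of two types:
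   * *type A:* $y_B\le g$, and $y$ attains no coordinate in $C\setminus D$;
   * *type B:* $y_A\le f$, and $y$ attains no coordinate in $D$.

The proof gives canonical $f,g,D$ and an equivalent graph separation criterion, (S1)–(S2) in Section 2.2.

**Theorem 2.** For any SαS vector $X$, $0<\alpha<2$, with Lévy measure Λ, the following are equivalent.

1. $X_A ⫫ X_B\mid X_C$.
2. $X_i ⫫ X_j\mid X_C$ for all $i\in A$ and $j\in B$.
3. There are matrices $M,N$ and a linear projection $P=P^2$ of $\mathbb R^C$ such that
$$(X_A-MX_C,\;PX_C)\ ⫫\ (X_B-NX_C,\;(I-P)X_C).$$
4. For some such $M,N,P$, the measure Λ is concentrated on $E'\cup E''$, where
$$E'=\{y_B=Ny_C,\ Py_C=y_C\},\qquad E''=\{y_A=My_C,\ Py_C=0\}.$$

Thus the relation depends only on the support of Λ. It never holds if Λ has a nonzero absolutely continuous part.

### Consequences

**Corollary 3.** In either setting, suppose $X_A ⫫ X_B\mid X_C$. Then $\Lambda(y_A\ne0,y_B\ne0,y_C=0)=0$. Moreover, for almost every value $y_C\neq0$ under Λ, the conditional law of $y_A$ or that of $y_B$ is a point mass. In particular $A\perp B\mid C\,[\Lambda]$.

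**Corollary 4.** Let $X$ be max-stable.

* (a) The conditional independence relations of $X$ depend only on the null sets of Λ.
* (b) If $X$ has a Lebesgue density, then $X_A ⫫ X_B\mid X_C$ implies $X_A ⫫ X_B$.
* (c) If the density is positive almost everywhere, then $X_A ⫫ X_B\mid X_C$ if and only if $(X_A,X_{C_1}) ⫫ (X_B,X_{C\setminus C_1})$ for some $C_1\subset C$.

**Corollary 5 (Hammersley–Clifford).** Let $X$ be SαS with a density on $\mathbb R^V$, and let $G$ be any undirected graph on $V$. The pairwise and the global Markov property on $G$ are each equivalent to the following condition. There is an invertible matrix with row blocks $L_1,\dots,L_r$ such that $L_1X,\dots,L_rX$ are independent, and each $L_kx$ depends only on the coordinates in a complete subset of $G$.

Call an SαS process on $I\subset\mathbb R$ a *fork* if $I=I_-\cup I_+$ with $I_-<I_+$ (either part may be empty) and the process has the law of
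$$X_t=a_t\big(U_\pm+L_\pm(\theta_t)\big),\qquad t\in I_\pm .$$
Here $(U_-,U_+)$ is any SαS pair, $L_-$ and $L_+$ are standard SαS Lévy motions, and these three objects are independent. The constants $a_t$ are nonzero, and $\theta_t\ge0$ is nonincreasing on $I_-$ and nondecreasing on $I_+$.

**Theorem 6.** Let $(X_t)_{t\in T}$, $T\subset\mathbb R$, be a real SαS process, $0<\alpha<2$. No regularity is assumed.

* (a) It is Markov if and only if $T$ can be partitioned into intervals of $T$ on which its restrictions are independent forks.
* (b) Up to time reversal, the stationary Markov processes on $\mathbb Z$ are the AR(1) processes with coefficient in $[-1,1]$. On $\mathbb R$ they are, up to time reversal, the constant processes, the i.i.d. processes, and the Ornstein–Uhlenbeck processes $\sigma\int_{-\infty}^te^{-\lambda(t-s)}dL(s)$, $\lambda>0$.

Theorem 2 is false without symmetry (Section 6). We do not classify skewed stable laws.

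### Tools

Theorem 1 starts from the conditional laws of [DE1] and from a comparison of exponential and polynomial terms, an idea found in [DE2, PS]. The new steps are a heredity property valid for arbitrary singular Λ and a cluster expansion (see [FV, Ch. 5] for the general method).

For Theorem 2 we use Gaussian mixtures and positive association, as in [LP, ENT]. The new observation is that association survives conditioning on $X_C=0$.

We use the Mecke formula [LaP, Theorem 4.4]: for a Poisson process Π with σ-finite intensity Λ and measurable $F\ge0$,
$$\mathbb E\sum_{\text{distinct }y^1,\dots,y^n\in\Pi}F(y^1,\dots,y^n,\Pi)=\int\mathbb E\,F(y^1,\dots,y^n,\Pi\cup\{y^1,\dots,y^n\})\,d\Lambda^{\otimes n}.$$
We also use the standard fact that, in both classes, two subvectors are independent exactly when Λ-almost every point vanishes on one of them.

## 2. Proof of Theorem 1

### 2.1 The conditional law

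Let $\mathbb P_t$ be the law under which Π has intensity $t\Lambda$. Passing from $\mathbb P_1$ to $\mathbb P_t$ multiplies $X$ by $t$ in law, so it preserves conditional independence.

For nonempty $\tau\subset C$, let $\Lambda_\tau$ be the image of $\Lambda|_{\{y_\tau>0\}}$ under $y\mapsto y_\tau$. Let $K_\tau(c_\tau,dy)$ be the conditional probability kernel of Λ given $y_\tau=c_\tau$. For a partition π of $C$, put $m_\pi=\bigotimes_{\tau\in\pi}\Lambda_\tau$.

Almost surely each coordinate is attained by exactly one point. Call a point *extremal* if it attains a coordinate in $C$. The extremal points $y^\tau$ are indexed by the blocks of a random partition π of $C$, where τ is the set of coordinates in $C$ attained by $y^\tau$. By the Mecke formula (see [DE1, Sections 2–3]), the joint law of $(\pi,X_C,(y^\tau))$ under $\mathbb P_t$ is
$$t^{|\pi|}e^{-t\Lambda(y_C\not<c)}\,m_\pi(dc)\prod_{\tau\in\pi}\mathbf 1\{y^\tau_{C\setminus\tau}<c_{C\setminus\tau}\}K_\tau(c_\tau,dy^\tau).\tag{1}$$
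Given these variables, the other points form a Poisson process with intensity $t\mathbf 1\{y_C<c\}\Lambda(dy)$. By (1), the laws of $X_C$ under the $\mathbb P_t$ are mutually equivalent. "Almost every $c$" refers to these laws.

**Lemma 7.** For almost every $c$ there are a partition ρ of $C$ and finite measures $\mu_\tau$, indexed by the nonempty unions τ of blocks of ρ, all measurable in $c$, with the following properties.

* (a) Under $\mathbb P_t(\cdot\mid X_C=c)$, every block of π is a union of blocks of ρ, and $(\pi,(y^\tau))$ has law proportional to $t^{|\pi|}\bigotimes_{\tau\in\pi}\mu_\tau$.
* (b) Each $\mu_\tau$ is concentrated on $\operatorname{supp}\Lambda\cap\{y_C\le c\}$.
* (c) (Heredity.) If $\sigma\subset\tau$, $O\subset[0,\infty)^V$ is relatively open and $\mu_\tau(O)>0$, then $\mu_\sigma(O)>0$.

*Proof.* **The partition.** Put $m=\sum_\pi m_\pi$ and $d_\pi=dm_\pi/dm$. Given $\pi,\pi'$, let γ be a finite measure equivalent to the restriction of $m$ to $\{d_\pi d_{\pi'}>0\}$. Denote its marginals by $\gamma_\tau$.

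A joint density vanishes almost everywhere where one of its marginal densities does. So $\gamma\ll m_\pi$ gives $\gamma\ll\bigotimes_{\tau\in\pi}\gamma_\tau$. For $\sigma\subset\tau'$, the σ-marginal of $\Lambda_{\tau'}$ is at most $\Lambda_\sigma$. So $\gamma\ll m_{\pi'}$ gives $\gamma_\tau\ll\bigotimes_{\tau'\in\pi'}\Lambda_{\tau\cap\tau'}$, with empty intersections omitted.

Therefore $\gamma\ll m_{\pi\wedge\pi'}$, where $\pi\wedge\pi'$ is the common refinement. For $m$-almost every $c$, the set $\{\pi:d_\pi(c)>0\}$ is thus closed under common refinement, and has a finest element $\rho(c)$.

**The measures.** Fix ρ and work on $\Omega_\rho=\{c:\rho(c)=\rho\}$. On this set $m\ll m_\rho$, and $m_\pi$ vanishes unless ρ refines π.

For a union τ of blocks, put $n_\tau=\bigotimes_{v\in\rho,\,v\subset\tau}\Lambda_v$. Let $h_\tau<\infty$ be the density of the part of $\Lambda_\tau$ that is absolutely continuous with respect to $n_\tau$. A product with a singular factor is singular, so $m_\pi=\prod_{\tau\in\pi}h_\tau\cdot m_\rho$ on $\Omega_\rho$. Define
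$$\mu_\tau(dy)=h_\tau(c_\tau)\,\mathbf 1\{y_{C\setminus\tau}<c_{C\setminus\tau}\}\,K_\tau(c_\tau,dy).\tag{2}$$
Then (a) follows from (1), and (b) from the definition of $K_\tau$.

**An observation.** Let $n$ be one of the measures $n_\tau$ and let $S$ be Borel. We claim that
$$n(S\cap\{x':x'<x\})>0\quad\text{for }n\text{-almost every }x\in S.\tag{3}$$
Let $S_0$ be the set of exceptional $x\in S$, and put $S_1=S_0\cap\operatorname{supp}(n|_{S_0})$. Then $n(S_1)=n(S_0)$. No two points of $S_1$ satisfy $x'<x$, since $\{x'':x''<x\}$ would then be an $n|_{S_0}$-null neighbourhood of $x'$. Hence the dilates $\lambda S_1$, $\lambda>0$, are pairwise disjoint. As $n$ is σ-finite, one of them is null. As $n$ is homogeneous, $S_1$ is null.

**Heredity.** Let $\sigma\subsetneq\tau$, and write $\Lambda^\tau=\int h_\tau(u)K_\tau(u,\cdot)\,n_\tau(du)$. The measure $\Lambda^\sigma$ is the restriction of Λ to $\{y_\sigma>0,\ y_\sigma\notin\mathcal N\}$ for an $n_\sigma$-null set $\mathcal N$. Since $\Lambda^\tau\le\Lambda$ is concentrated on that same set, $\Lambda^\tau\le\Lambda^\sigma$. Disintegrating in $y_\sigma$, we get for each Borel $U$ and $n_\sigma$-almost every $u$
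$$h_\sigma(u)K_\sigma(u,U)\ge\int h_\tau(u,x)K_\tau((u,x),U)\,n_{\tau\setminus\sigma}(dx).\tag{4}$$

It suffices to treat $O$ in a countable base. For a rational vector $r$, put
$$U_r=O\cap\{y_{C\setminus\tau}<r\},\qquad S_{r,u}=\{x:h_\tau(u,x)K_\tau((u,x),U_r)>0\}.$$
If $\mu_\tau(O)>0$, then $c_{\tau\setminus\sigma}\in S_{r,c_\sigma}$ for some rational $r<c_{C\setminus\tau}$. By (3) and Fubini's theorem, outside an $m_\rho$-null set of $c$ there is then a rational $s<c_{\tau\setminus\sigma}$ with
$$n_{\tau\setminus\sigma}(S_{r,c_\sigma}\cap\{x<s\})>0.$$
Applying (4) to the countably many sets $U_r\cap\{y_{\tau\setminus\sigma}<s\}$ gives $\mu_\sigma(O)>0$. ∎

From now on we call the blocks of ρ *sites*, and regard each τ as a set of $|\tau|$ sites. Let $z_\tau$ be the total mass of $\mu_\tau$, and call τ *active* if $z_\tau>0$.

By heredity, nonempty subsets of active sets are active. By (a), some partition has only active blocks, so every site is active. Let $G_c$ be the graph on the sites whose edges are the active pairs. Every active set is complete in $G_c$.

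### 2.2 Statement 2 implies statement 3

Let $f_i(c)$ and $g_j(c)$ be the lower endpoints of the laws of $X_i$ and $X_j$ under $\mathbb P_1(\cdot\mid X_C=c)$. Put
$$R_i=\{v:\mu_v(y_i>f_i)>0\},\qquad R_j=\{v:\mu_v(y_j>g_j)>0\}.$$
We prove that the following hold for almost every $c$ and all $i\in A$, $j\in B$.

* **(S1)** No $y\in\operatorname{supp}\Lambda$ satisfies $y_C\le c$, $y_i>f_i$ and $y_j>g_j$.
* **(S2)** No connected component of $G_c$ meets both $R_i$ and $R_j$.

**Proof of (S1).** For $a,b\in(0,\infty]$, define the polynomial
$$Z_t(a,b)=\sum_\pi t^{|\pi|}\prod_{\tau\in\pi}\mu_\tau(y_i\le a,\ y_j\le b).$$
By Lemma 7,
$$\mathbb P_t(X_i\le a,X_j\le b\mid X_C=c)=e^{-t\Lambda(y_C<c;\ y_i>a\text{ or }y_j>b)}\,\frac{Z_t(a,b)}{Z_t(\infty,\infty)}.$$
So, with $J=\Lambda(y_C<c,\,y_i>a,\,y_j>b)<\infty$, statement 2 gives
$$e^{tJ}Z_t(a,b)Z_t(\infty,\infty)=Z_t(a,\infty)Z_t(\infty,b).\tag{5}$$
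For almost every $c$ this holds for all rational $t,a,b$. It then holds for all $t,a,b$ by continuity from the right.

Take $a>f_i$ and $b>g_j$. The right side of (5) is a nonzero polynomial in $t$. Hence $e^{tJ}$ is a rational function, and $J=0$.

Suppose $y$ violated (S1). For small $\varepsilon>0$ and suitable $a,b$, the point $(1-\varepsilon)y\in\operatorname{supp}\Lambda$ would lie in the open set defining $J$. This contradicts $J=0$.

**Proof of (S2).** Choose $a>f_i$ and $b>g_j$ so close to these bounds that $R_i=\{v:\mu_v(y_i>a)>0\}$ and $R_j=\{v:\mu_v(y_j>b)>0\}$. For active τ put
$$\xi_\tau=\mu_\tau(y_i>a)/z_\tau,\qquad\zeta_\tau=\mu_\tau(y_j>b)/z_\tau.$$
By (S1) and Lemma 7(b),
$$\mu_\tau(y_i\le a,\ y_j\le b)=z_\tau(1-\xi_\tau-\zeta_\tau).$$
The event $\{X_i<a\}$ has positive conditional probability. So some partition has $\mu_\tau(y_i<a)>0$ on every block. Heredity gives $\xi_v<1$ for every site, and likewise $\zeta_v<1$.

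Comparing the coefficients of $t^{2|\rho|}$ in (5), we get
$$\prod_v(1-\xi_v-\zeta_v)=\prod_v(1-\xi_v)(1-\zeta_v)>0.$$
Each factor on the left is nonnegative and is smaller by $\xi_v\zeta_v$ than the corresponding factor on the right. Hence $R_i\cap R_j=\emptyset$.

By heredity, $\xi_\tau>0$ implies $\tau\subset R_i$, and $\zeta_\tau>0$ implies $\tau\subset R_j$. Therefore $1-\xi_\tau-\zeta_\tau=(1-\xi_\tau)(1-\zeta_\tau)$ for every active τ.

For active τ with $|\tau|\ge2$, put
$$x_\tau=\frac{t^{1-|\tau|}z_\tau}{\prod_{v\in\tau}z_v},\qquad p_\tau=\frac{1-\xi_\tau}{\prod_{v\in\tau}(1-\xi_v)},\qquad q_\tau=\frac{1-\zeta_\tau}{\prod_{v\in\tau}(1-\zeta_v)}.$$
Let $\Xi(x)$ be the sum of $\prod x_\tau$ over all families of pairwise disjoint such sets, including the empty family. Dividing (5) by its leading term gives
$$\Xi(pqx)\,\Xi(x)=\Xi(px)\,\Xi(qx),$$
where the arguments are coordinatewise products.

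Expand $\log\Xi(x)=\sum_n\phi(n)x^n$ at the origin, over multi-indices $n=(n_\tau)$. For large $t$ we obtain
$$\sum_n\phi(n)\,x^n\,(p^n-1)(q^n-1)=0.\tag{6}$$
The term $n$ has degree $\sum_\tau n_\tau(|\tau|-1)$ in $1/t$.

If $\phi(n)\ne0$, the sets with $n_\tau>0$ form a family that is connected under intersection. Indeed, otherwise Ξ would factor once all other variables are set to zero, and its logarithm would contain no such monomial. Also $p_\tau=1$ unless τ meets $R_i$, and $q_\tau=1$ unless τ meets $R_j$. So every nonzero term of (6) contains a chain of distinct, consecutively intersecting active sets leading from $R_i$ to $R_j$.

Suppose the distance $\ell\ge1$ from $R_i$ to $R_j$ in $G_c$ is finite. Active sets are complete, so such a chain has at least ℓ members. A nonzero term therefore has degree at least ℓ. Equality requires that $n$ consist exactly of the edges of a shortest path $v_0,\dots,v_\ell$ from $R_i$ to $R_j$, each taken once. For any such path,
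$$p^n=(1-\xi_{v_0})^{-1}>1,\qquad q^n=(1-\zeta_{v_\ell})^{-1}>1,\qquad\phi(n)=(-1)^{\ell-1}.$$

To check the last formula, let $\Xi_k$ be Ξ with only the variables $x_1,\dots,x_k$ of the first $k$ edges retained. Then $\Xi_k=\Xi_{k-1}+x_k\Xi_{k-2}$, with $\Xi_0=\Xi_{-1}=1$. The ratios $r_k=\Xi_{k-1}/\Xi_k$ satisfy $r_k=(1+x_kr_{k-1})^{-1}$, so $x_1\cdots x_k$ has coefficient $(-1)^k$ in $r_k$. The formula follows from $\log\Xi_\ell=\log\Xi_{\ell-1}+\log(1+x_\ell r_{\ell-1})$.

Thus the coefficient of $t^{-\ell}$ in (6) is a nonempty sum of nonzero terms of the same sign. This contradiction proves (S2).

**Conclusion.** Let $D$ be the union of the components of $G_c$ that meet $\bigcup_{i\in A}R_i$. Every active τ lies in $D$ or in its complement.

* If $\tau\subset D$, then (S2) and heredity give $\mu_\tau(y_B\not\le g)=0$. So $y^\tau$ has type A.
* Otherwise, heredity gives $\mu_\tau(y_A\not\le f)=0$. So $y^\tau$ has type B.

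A non-extremal point attains no coordinate in $C$, and it has $y_A\le f$ or $y_B\le g$ by (S1). This proves statement 3.

### 2.3 Statement 3 implies statement 1

Condition on $X_C=c$. Since all sites are active, every active τ is a block of π with positive probability. Its point attains all coordinates in τ. So either $\tau\subset D$ and the point has type A, or $\tau\subset C\setminus D$ and it has type B.

The weights in Lemma 7(a) therefore factor over $D$ and $C\setminus D$. Hence the following four collections are independent:

1. the extremal points with $\tau\subset D$;
2. the non-extremal points with $y_A\not\le f$;
3. the extremal points with $\tau\subset C\setminus D$;
4. the non-extremal points with $y_A\le f$.

Points in the first two collections have $y_B\le g$, and points in the last two have $y_A\le f$. Since $X_A=X_A\vee f$, the vector $X_A$ is a function of the first two collections. Likewise $X_B$ is a function of the last two. This proves statement 1, which trivially implies statement 2. ∎

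## 3. Proof of Theorem 2

Statements 3 and 4 are equivalent by the independence criterion. The implications 3⇒1⇒2 are immediate. We prove 2⇒3.

We may assume that the variables $X_v$, $v\in C$, are linearly independent. Otherwise write $X_C=JX_{C'}$ for a maximal linearly independent subfamily $C'$, and let $R$ be restriction to $C'$. A projection $P'$ that works for $C'$ yields the projection $JP'R$ for $C$. If $C'$ is empty, the independence criterion gives the result directly.

The characteristic function of $X_C$ is now bounded by $e^{-\kappa|\xi|^\alpha}$ for some $\kappa>0$, and so is integrable.

Let $Z$ be standard normal and $\nu=\Lambda/\mathbb E|Z|^\alpha$. By symmetry and homogeneity, Λ is the image of $\operatorname{law}(Z)\otimes\nu$ under $(z,y)\mapsto zy$. Hence the characteristic function of $X$ is
$$\varphi(h)=\exp\Big(-\int\big(1-e^{-(h\cdot y)^2/2}\big)\nu(dy)\Big)=\mathbb E\,e^{-h^\top\Sigma h/2},\qquad\Sigma=\sum_{y\in\Pi}yy^\top,$$
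where Π is Poisson with intensity ν. The sum converges because $\int(1\wedge|y|^2)\,d\nu<\infty$.

Put $k=|C|$ and $w=(\det\Sigma_{CC})^{-1/2}$. Then $(2\pi)^{k/2}\mathbb Ew=\int_{\mathbb R^C}\varphi(\xi)\,d\xi<\infty$. In particular $\Sigma_{CC}$ is almost surely invertible. Let $S$ be its Schur complement in Σ, indexed by $A\cup B$, and put $F_i=e^{-S_{ii}/2}$.

**Step 1: a correlation inequality.** We claim that
$$\mathbb E[wF_iF_j]\,\mathbb E[w]\ \ge\ \mathbb E[wF_i]\,\mathbb E[wF_j].\tag{7}$$
The FKG inequality [FKG] says that two decreasing functions on $\{0,1\}^n$ are nonnegatively correlated under any probability weights satisfying $\mu(\epsilon\vee\epsilon')\mu(\epsilon\wedge\epsilon')\ge\mu(\epsilon)\mu(\epsilon')$.

First replace Σ by $\delta I+\sum_{l=1}^n\epsilon_ly^l(y^l)^\top$, where $\delta>0$, the $y^l$ are fixed, and the $\epsilon_l$ are independent Bernoulli variables. Changing $\epsilon_l$ from 0 to 1 increases $\log\det\Sigma_{CC}$ by
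$$\log\big(1+(y^l_C)^\top\Sigma_{CC}^{-1}y^l_C\big).$$
This increment is decreasing in the other coordinates of ε. So $\log w$ is supermodular, and the Bernoulli law weighted by $w$ satisfies the FKG condition. Also
$$S_{ii}=\min_{\xi\in\mathbb R^C}(e_i+\xi)^\top\Sigma(e_i+\xi)$$
is increasing in ε. Thus $F_i$ and $F_j$ are decreasing, and (7) holds in this case.

The Poisson sum Σ is a weak limit of such Bernoulli sums: truncate ν near the origin, discretize it, and approximate Poisson variables by binomials. Evaluated at $\delta I+\Sigma$, the functions in (7) are bounded and continuous in Σ. So (7) holds for $\delta I+\Sigma$. Let $\delta\downarrow0$, with $w$ as the dominating function.

**Step 2: $S_{AB}=0$ almost surely.** For $h\in\mathbb R^{A\cup B}$, completing the square gives
$$\int_{\mathbb R^C}\varphi(h+\xi)\,d\xi=(2\pi)^{k/2}\,\mathbb E\big[we^{-h^\top Sh/2}\big]<\infty.$$
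By Fourier inversion, the complex measure $\mathbb E[e^{\mathrm ih\cdot X};X_C\in dc]$ has a continuous density $p_h$, with
$$p_h(0)=(2\pi)^{-k/2}\,\mathbb E\big[we^{-h^\top Sh/2}\big].$$

Statement 2 gives $p_{e_i\pm e_j}\,p_0=p_{e_i}\,p_{\pm e_j}$ almost everywhere, and hence everywhere. Evaluating at $c=0$ and averaging over the two signs gives
$$\mathbb E[wF_iF_j\cosh S_{ij}]\,\mathbb E[w]=\mathbb E[wF_i]\,\mathbb E[wF_j].$$
Together with (7), this forces $S_{ij}=0$ almost surely.

**Step 3: the splitting.** Fix a matrix $\Sigma^*$ in the support of the law of Σ with $\Sigma^*_{CC}$ invertible. The entries of $S_{AB}\det\Sigma_{CC}$ are polynomials in Σ. By Step 2, the Mecke formula and continuity, they vanish at $\Sigma^*+\sum_ly^l(y^l)^\top$ for every finite list of points $y^l\in\operatorname{supp}\nu$, repetitions allowed. A polynomial in $t$ that vanishes at all positive integers is zero. Therefore
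$$S_{AB}\Big(\Sigma^*+t\sum_ly^l(y^l)^\top\Big)=0\qquad\text{for all }t\ge0.\tag{8}$$

Put $M=\Sigma^*_{AC}(\Sigma^*_{CC})^{-1}$ and $N=\Sigma^*_{BC}(\Sigma^*_{CC})^{-1}$, and use the coordinates
$$a(y)=y_A-My_C,\qquad b(y)=y_B-Ny_C,\qquad c(y)=(\Sigma^*_{CC})^{-1/2}y_C.$$
This change preserves Schur complements. In the new coordinates $\Sigma^*$ is block diagonal, by (8) at $t=0$, and its $C$-block is $I$.

Let $\mathbf a,\mathbf b,\mathbf c$ be the matrices with columns $a(y^l),b(y^l),c(y^l)$. For small $t$, (8) reads
$$0=t\,\mathbf a\mathbf b^\top-t^2\,\mathbf a\mathbf c^\top(I+t\,\mathbf c\mathbf c^\top)^{-1}\mathbf c\mathbf b^\top=\sum_{n\ge0}(-1)^nt^{n+1}\,\mathbf a(\mathbf c^\top\mathbf c)^n\mathbf b^\top.\tag{9}$$

Join two points $y,y'\in\operatorname{supp}\nu$ if $c(y)\cdot c(y')\ne0$. Suppose a path leads from $\{a\ne0\}$ to $\{b\ne0\}$, and take a shortest one, $y^0,\dots,y^\ell$, with $\ell\ge0$. On it only $y^0$ has $a\ne0$, only $y^\ell$ has $b\ne0$, and $\mathbf c^\top\mathbf c$ is tridiagonal. So the coefficient of $t^{\ell+1}$ in (9) is
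$$(-1)^\ell\,a(y^0)\,b(y^\ell)^\top\prod_{l=1}^\ell c(y^{l-1})\cdot c(y^l)\ne0,$$
a contradiction.

Let $W$ be the union of the components that meet $\{a\neq0\}$, and let $L=\operatorname{span}c(W)$. Points of $W$ have $b=0$ and $c\in L$. All other points of $\operatorname{supp}\nu$ have $a=0$ and $c\in L^\perp$. If $P_L$ is the orthogonal projection onto $L$, statement 4 holds with $P=(\Sigma^*_{CC})^{1/2}P_L(\Sigma^*_{CC})^{-1/2}$. ∎

## 4. Proofs of the corollaries

In the max-stable setting, fix $f,g,D$. Call a point configuration with positive maximum *good* if it satisfies the conditions of Theorem 1(3), with $X$ replaced by its own maximum. Otherwise call it *bad*.

**Proof of Corollary 3.** In the SαS case, the first two assertions are immediate from Theorem 2(4).

In the max-stable case Π is almost surely good. By the Mecke formula, $\Pi\cup\{y\}$ is good for $\Lambda\otimes\mathbb P$-almost every $(y,\Pi)$. Since $\mathbb P(X\le1/n)>0$, Fubini's theorem gives good configurations $\omega_n$ with maxima $x^n\to0$ such that, for Λ-almost every $y$, all $\omega_n\cup\{y\}$ are good. Put $c^n=y_C\vee x^n_C$.

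If $y_C=0$, then for each $n$ either $y_B\le g(x^n_C)\le x^n_B$ or $y_A\le f(x_C^n)\le x^n_A$. Hence $y_A=0$ or $y_B=0$.

If $y_C\ne0$, let $v$ be its first positive coordinate. For large $n$, the point $y$ attains $v$ in $\omega_n\cup\{y\}$. If $v\in D(c^n)$ along a subsequence, then $y$ has type A along it. So $y_B\le g(c^n)\le y_B\vee x^n_B$, and $y_B=\lim g(c^n)$ along that subsequence. Otherwise the same argument gives $y_A=\lim f(c^n)$. Both the alternative and the limit are determined by $y_C$.

Finally, by [EIS, Theorem 4.4 and Proposition 5.1], a homogeneous Λ satisfies $A\perp B\mid C\,[\Lambda]$ exactly when $\Lambda(y_A\ne0,y_B\ne0,y_C=0)=0$ and the conditional law of $(y_A,y_B)$ is a product for almost every $y_C\ne0$. A law with a degenerate marginal is a product. ∎

**Proof of Corollary 4.** (a) A configuration is bad exactly when it contains a finite bad configuration with the same maximum. By the Mecke formula, the expected number of bad $n$-tuples in Π with maximum $X$ is
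$$\int\mathbf 1\{\text{bad}\}\exp\big(-\Lambda(y\not\le y^1\vee\dots\vee y^n)\big)\,d\Lambda^{\otimes n}.$$
The exponential is positive. So Theorem 1(3) says that, for some $f,g,D$ and every $n$, the bad $n$-tuples form a $\Lambda^{\otimes n}$-null set. This depends only on the null sets of Λ.

(b) If $X_A$ and $X_B$ are dependent, then $\Lambda(y_i>0,y_j>0)>0$ for some $i\in A$ and $j\in B$. By (1) applied to $\{i,j\}$, a single point attains both $i$ and $j$ with positive probability. Theorem 1 then gives $X_i=f_i(X_C)$ or $X_j=g_j(X_C)$ with positive probability. This is impossible when $X$ has a density.

(c) Sufficiency is clear. For necessity, join $v,w\in V$ when $\Lambda(y_v>0,y_w>0)>0$. Distinct components of this graph are independent, so it suffices to exclude a path from $A$ to $B$.

Take a shortest such path $i,v_1,\dots,v_\ell,j$. Its interior lies in $C$, and $\ell\ge1$ by (b). It has no chords. So Λ-almost every point is positive on at most two of its vertices, and any two such vertices are consecutive.

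Positivity of the density means that in Section 2.2 we have $f=g=0$, and that ρ consists of singletons for Lebesgue-almost every $c$. Each $\Lambda_{\{v_k,v_{k+1}\}}$ is nonzero and homogeneous, and it is absolutely continuous by (1) applied to that pair. Up to null sets, $h_{\{v_k,v_{k+1}\}}$ is therefore positive whenever $c_{v_{k+1}}/c_{v_k}$ lies in a certain set of positive measure. These conditions hold simultaneously on a set of $(c_{v_1},\dots,c_{v_\ell})$ of positive measure. By homogeneity, also $K_{v_1}(c_{v_1},\{y_i>0\})>0$ and $K_{v_\ell}(c_{v_\ell},\{y_j>0\})>0$ almost everywhere.

For the points involved, the constraints in (2) at other path vertices hold automatically. Taking the coordinates of $c$ off the path large enough, we find that $v_1,\dots,v_\ell$ is a path in $G_c$ from $R_i$ to $R_j$. This happens on a set of $c$ of positive measure, contradicting (S2). ∎

**Proof of Corollary 5.** The matrix condition makes the density a constant times $\prod_kp_k(L_kx)$, where $p_k$ is the density of $L_kX$. Such a factorization implies the global, and hence the pairwise, Markov property [L, Proposition 3.8].

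Conversely, assume the pairwise property. Choose a decomposition $\mathbb R^V=E_1\oplus\dots\oplus E_r$ into nonzero subspaces whose union carries Λ, with $r$ maximal. Let $Q_k$ be the associated projections. The $Q_kX$ are independent. Since $\operatorname{supp}\Lambda$ spans $\mathbb R^V$, its intersection with $E_k$ spans $E_k$.

Let $i\ne j$ be nonadjacent. Theorem 2, or the independence criterion if $|V|=2$, gives complementary subspaces $E'\ni e_i$ and $E''\ni e_j$ whose union carries Λ. Then $E_k=(E_k\cap E')\oplus(E_k\cap E'')$. By maximality, each $E_k$ lies in $E'$ or in $E''$.

So each of $E'$ and $E''$ is the sum of the $E_k$ it contains. Hence $Q_ke_i=0$ or $Q_ke_j=0$ for every $k$, and the set $\{v:Q_ke_v\ne0\}$ is complete in $G$. Take $L_k$ to be $Q_k$ written in a basis of $E_k$. ∎

## 5. Proof of Theorem 6

Write $\|Y\|$ for the scale of an SαS variable. Any finitely many of the variables can be represented in law as stable integrals $X_t=\int\psi_t\,d\mathcal M$. Two such integrals are independent exactly when their integrands have disjoint supports. Consequently, jointly SαS families are mutually independent as soon as variables from different families are pairwise independent [ST, Section 3.5]. Put $\mathcal S_t=\{\psi_t\ne0\}$, modulo null sets.

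**A local dichotomy.** Call $t$ *forward* if there are constants $r(t,u)$ such that $X_u-r(t,u)X_t$ is independent of $X_s$ whenever $s\le t<u$. Equivalently,
$$\psi_u=r(t,u)\,\psi_t\quad\text{on }\mathcal S_s,\qquad s\le t<u.\tag{10}$$
Define *backward* by reversing time.

If $X_t\ne0$, the constants are determined by the case $s=t$. If $X_t=0$, they are irrelevant. So a failure of either property is witnessed by finitely many times. For $C=\{t\}$, the projection in Theorem 2 is 0 or 1. Hence *the process is Markov if and only if every time is forward or backward.*

In a concatenation of independent forks, the times in each $I_+$ are forward and the times in each $I_-$ are backward. Such a process is therefore Markov.

**Decomposition into intervals.** Conversely, let $X$ be Markov. Write $s\approx u$ if $s=u$ or if $X_s$ and $X_u$ are dependent. If $s<t<u$ and $t$ is forward, (10) gives
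$$\psi_s\psi_u=r(t,u)\psi_s\psi_t,\qquad\psi_t\psi_u=r(t,u)\psi_t^2.$$
So $s\approx u$ if and only if $s\approx t$ and $t\approx u$. The same holds if $t$ is backward. Thus ≈ is an equivalence relation whose classes are intervals, and distinct classes are independent.

A singleton class is a fork. Restrict the process to a larger class $I$. There all $X_t$ and all constants $r$ are nonzero.

**The turning point.** Suppose $t<u$ in $I$, with $t$ forward and $u$ backward. Then $\mathcal S_t\subset\mathcal S_u\subset\mathcal S_t$. Any $v$ between them is forward or backward, so $\mathcal S_v\subset\mathcal S_t$. By (10), every $X_v$ with $t\le v\le u$ is a nonzero multiple of $X_t$. Hence $t$ is backward too.

Let $I_+$ be the set of $t\in I$ such that all $u\ge t$ in $I$ are forward, and let $I_-=I\setminus I_+$. By the preceding paragraph, every time in $I_-$ is backward.

**The two branches.** For $s<t<u$ with $s$ and $t$ forward, evaluating (10) on $\mathcal S_s$ gives
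$$r(s,u)=r(s,t)\,r(t,u).\tag{11}$$
So on $I_+$ we can write $r(t,u)=a_u/a_t$ with $a_t\ne0$. Put $Y_t=X_t/a_t$. Each increment $Y_u-Y_t$ is independent of $(X_s)_{s\le t}$, and
$$\|Y_u-Y_t\|^\alpha=\|Y_u\|^\alpha-\|Y_t\|^\alpha.$$
Therefore $Y_t$ converges in probability to some $U_+$ as $t$ decreases through $I_+$. The process $Y_t-U_+$ has the law of $L_+(\theta_t)$, with $\theta_t=\|Y_t\|^\alpha-\|U_+\|^\alpha$. It is independent of $U_+$ and $(X_s)_{s\in I_-}$.

The same argument applies to $I_-$ with time reversed. The two increment processes and the pair $(U_-,U_+)$ are pairwise independent and jointly SαS, hence mutually independent. This proves (a).

**Stationary processes.** Let $X$ be stationary and Markov, with $X_0\ne0$. Either all times are forward or all are backward. Reversing time if necessary, assume they are forward.

Then $r(t,t+h)=r(h)$, and $r(h+h')=r(h)r(h')$ by (11). The innovation $X_{t+h}-r(h)X_t$ is independent of the past, and
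$$\|X_{t+h}-r(h)X_t\|^\alpha=(1-|r(h)|^\alpha)\,\|X_0\|^\alpha.$$
So $|r|\le1$, and $r$ and $\|X_0\|$ determine the law.

On $\mathbb Z$ we get $r(h)=r(1)^h$. On $\mathbb R$, the function $r(h)=r(h/2)^2$ is nonnegative, nonincreasing and multiplicative. Hence $r(h)=e^{-\lambda h}$ for some $\lambda\in[0,\infty]$. These are exactly the processes listed in (b). ∎

## 6. Two examples

**The converse of Corollary 3 fails, even for discrete spectral measures.** Let $Z_1,Z_2,Z_3$ be i.i.d. SαS, and put
$$X_A=Z_1,\qquad X_B=Z_3,\qquad X_C=(Z_1+Z_2,\ Z_2+Z_3).$$
Under Λ the value of $y_C$ determines $y$, so $A\perp B\mid C\,[\Lambda]$. Classical conditional independence fails, because $X_C$ determines $X_A-X_B$ but not $X_A$.

With Fréchet variables and maxima in place of sums, it holds, as in the "Cassiopeia" example of [AKLT]. In Theorem 1 take $f=g=0$. Let $D=C$ when the two coordinates of $X_C$ are equal, and let $D$ consist of the first coordinate otherwise.

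**Symmetry cannot be dropped from Theorem 2.** Let $\alpha<1$ and let $T>0$ satisfy $\mathbb Ee^{-sT}=e^{-s^\alpha}$. Let $Z_1,Z_2$ be independent standard Cauchy variables, independent of $T$. The vector $(TZ_1,TZ_2,T)$ has characteristic function
$$\exp\big(-(|h_1|+|h_2|-\mathrm ih_3)^\alpha\big),$$
so it is strictly α-stable. Its first two coordinates are independent given the third. Its Lévy measure is the image of $\text{const}\cdot s^{-1-\alpha}ds\otimes\operatorname{law}(Z_1,Z_2)$ under $(s,z_1,z_2)\mapsto(sz_1,sz_2,s)$. This measure has a density, so statement 4 of Theorem 2 fails.
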